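\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\nop}{\ensuremath{\mathsf{nop}}}
\newcommand{\inp}{\ensuremath{\mathsf{inp}}}
\newcommand{\out}{\ensuremath{\mathsf{out}}}
\newcommand{\set}{\ensuremath{\mathsf{set}}}
\newcommand{\res}{\ensuremath{\mathsf{res}}}
\newcommand{\swap}{\ensuremath{\mathsf{swap}}}
\newcommand{\used}{\ensuremath{\mathsf{used}}}
\newcommand{\free}{\ensuremath{\mathsf{free}}}
\newcommand{\edge}[1]{\xrightarrow{\,#1\,}}
\newcommand{\key}{s_{\mathrm{key}}}

\title{The Complexity of Synthesis for all 256 Types of Boolean Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A boolean Petri net relates every place to every transition by one of the eight interactions \nop, \inp, \out, \set, \res, \swap, \used\ and \free.
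Each of the 256 sets $\tau$ of interactions defines a class of nets, and $\tau$-synthesis asks for a net of this class whose state graph is isomorphic to a given transition system.
Tredup and Rosenke determined the complexity of this problem for 120 of the 128 classes with \nop.
Tredup and Erofeev showed that it is tractable for the 64 classes with neither \nop\ nor \swap.

This paper completes the classification.
Synthesis takes polynomial time for 111 classes, and its decision version is NP-complete for the other 145.
Deciding the event state separation property has the same complexity in every case.

We prove NP-completeness for 61 further classes.
These are $\{\nop,\inp\}$, $\{\nop,\inp,\used\}$, their two mirror images, and 57 classes that contain \swap\ but not \nop.
We also give a polynomial time algorithm for all subsets of $\{\nop,\set,\res,\swap\}$.
It settles seven further classes, for which state separation alone is known to be NP-complete.
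\end{abstract}

\section{Introduction}

This paper determines the complexity of boolean Petri net synthesis for every choice of the permitted interactions.
The lower bounds concern \emph{feasibility}, the question whether a net of the target class exists for a given transition system (TS).
Feasibility is the conjunction of the state separation property (SSP) and the event state separation property (ESSP) \cite{BBD15}.
We also classify the ESSP on its own, which is studied under the names language viability \cite{TR18} and language simulation \cite{DT22}.

Feasibility is NP-complete for elementary net systems \cite{BBD97} and polynomial for flip-flop nets \cite{S96}.
The systematic study is due to Tredup and Rosenke \cite{TR18}, with published versions in \cite{TR19a,TR19b,T19a}.
Their main theorem gives NP-completeness for 77 classes.
They add seven hard and 36 tractable classes, and they leave open eight classes with \nop\ and all classes without it.
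Tredup \cite{T19b} showed that these eight classes are tractable on inputs of bounded degree.
Tredup and Erofeev \cite{TE20a} solved the 64 classes without \nop\ and \swap, and gave evidence that adding \swap\ might make the problem hard.
In \cite{TE20b} they classified the SSP for all 256 classes.
That result does not determine the complexity of feasibility, since a conjunction can be easier than one of its parts.
Table~\ref{tab:overview} summarizes the classification.
To our knowledge, the 68 classes in rows 2 to 5 were open.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|p{7.6cm}|l|r|l}
 & Types $\tau$ & Complexity & \# & Reference\\ \hline
1 & the types of Theorem~\ref{thm:known}.1 & NP-complete & 84 & \cite{TR18}\\ \hline
2 & $\swap\in\tau$, $\nop\notin\tau$ and $\tau\cap\{\used,\free\}\ne\emptyset$ & NP-complete & 48 & Theorem~\ref{thm:swap}\\ \hline
3 & $\{\swap\}\cup\omega\cup\omega'$ with $\emptyset\ne\omega\subseteq\{\set,\res\}$ and $\emptyset\ne\omega'\subseteq\{\inp,\out\}$ & NP-complete & 9 & Theorem~\ref{thm:swap}\\ \hline
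4 & $\{\nop,\inp\}$, $\{\nop,\inp,\used\}$, $\{\nop,\out\}$, $\{\nop,\out,\free\}$ & NP-complete & 4 & Theorem~\ref{thm:inp}\\ \hline
5 & $\{\nop,\set,\res\}$, and $\{\swap\}\cup\omega$, $\{\nop,\swap\}\cup\omega$ with $\emptyset\ne\omega\subseteq\{\set,\res\}$ & polynomial & 7 & Theorem~\ref{thm:total}\\ \hline
6 & the types of Theorem~\ref{thm:known}.2 & polynomial & 36 & \cite{TR18}\\ \hline
7 & $\nop,\swap\notin\tau$ & polynomial & 64 & \cite{TE20a}, Lemma~\ref{lem:easy}\\ \hline
8 & $\{\swap\}\cup\omega$ with $\omega\subseteq\{\inp,\out\}$ & polynomial & 4 & Lemma~\ref{lem:easy}
\end{tabular}
\caption{The complexity of feasibility and of the ESSP for all 256 types.}
\label{tab:overview}
\end{table}

Our reductions start from graph 3-colorability.
From \cite{TR18} we take the pattern of a \emph{key event} that can be inhibited at a \emph{key state} only for positive instances.
The main work in such a reduction is to solve all the other separation problems.
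For row 3 we do this by defining the gadgets as state graphs of small nets.
In the positive case these nets are restrictions of a single large net, which proves feasibility at once.
Here we use that renaming colors produces every admissible coloring of an edge.
Extension properties of this kind are the subject of robust satisfiability \cite{AGK13,J15}.

The algorithm for row 5 combines linear equations over $\mathbb F_2$, as in \cite{S96}, with the pair graph known from synchronizing automata \cite{V08}.
The new observation is that only certain pairs of states need to be separated, and that the problem is linear for these pairs.

The longer verifications are collected in Sections~\ref{sec:tech} and~\ref{sec:concluding}, after the conclusion.

\section{Preliminary Notions}

The set $I$ of \emph{interactions} consists of the following partial functions on $\{0,1\}$.
A dash means that the function is undefined.
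\[
\begin{array}{c|cccc|cccc}
x & \nop & \set & \res & \swap & \inp & \out & \used & \free\\ \hline
0 & 0 & 1 & 0 & 1 & - & 1 & - & 0\\
1 & 1 & 1 & 0 & 0 & 0 & - & 1 & -
\end{array}
\]
We call the first four \emph{total} and the last four \emph{partial}.
Every interaction other than \nop\ and \swap\ takes only one value.
A \emph{type} is a set $\tau\subseteq I$.
Its \emph{mirror} arises by exchanging \inp\ with \out, \set\ with \res, and \used\ with \free.

A \emph{place} over a finite set $E$ consists of an initial value in $\{0,1\}$ and a signature $sig\colon E\to I$.
Its \emph{restriction} to $E'\subseteq E$ has the same initial value and the restricted signature.
A \emph{net} $N$ over $E$ is a finite, possibly empty, set of places over $E$.
It is a \emph{$\tau$-net} if all signatures take their values in $\tau$.
A marking assigns a value to each place.
A place \emph{blocks} $e\in E$ if $sig(e)$ is undefined on its current value.
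If no place blocks $e$, then $e$ can fire, and every place applies its interaction $sig(e)$ to its value.
The \emph{state graph} $A(N)$ consists of the markings reachable from the initial one and the firings between them.

A TS $A=(S,E,\delta,s_0)$ has finite sets $S$ of states and $E$ of events and a partial function $\delta\colon S\times E\to S$, such that all states are reachable from $s_0$.
If $\delta(s,e)=s'$, we speak of an arc $s\edge{e}s'$ and say that $e$ \emph{occurs} at $s$.
As in \cite{TR18}, a TS is \emph{modest} if it has no loops, no two arcs with the same source and the same target, and no event that never occurs.
It is \emph{$\tau$-feasible} if it is isomorphic to $A(N)$ for a $\tau$-net $N$ over $E$.

A \emph{$\tau$-region} of $A$ consists of a support $sup\colon S\to\{0,1\}$ and a signature $sig\colon E\to\tau$ such that $sig(e)$ maps $sup(s)$ to $sup(s')$ for every arc $s\edge{e}s'$.
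It \emph{separates} $s$ and $s'$ if $sup(s)\ne sup(s')$.
It \emph{inhibits} $e$ at $s$ if $sig(e)$ is undefined on $sup(s)$.
The TS has the \emph{$\tau$-SSP} if any two distinct states are separated by a $\tau$-region.
It has the \emph{$\tau$-ESSP} if, whenever $e$ does not occur at $s$, a $\tau$-region inhibits $e$ at $s$.
Each single requirement of this kind is called an \emph{atom}.

\begin{lemma}[\cite{BBD15}, Proposition 5.10]\label{lem:regions}
A TS is $\tau$-feasible if and only if it has the $\tau$-SSP and the $\tau$-ESSP.
If a set of $\tau$-regions solves all atoms of $A$, then the places $(sup(s_0),sig)$ given by these regions form a $\tau$-net with state graph isomorphic to $A$.
\end{lemma}

Feasibility and the ESSP are in NP, as one can guess a region for each atom.
Complementing the support turns the regions for a type into regions for its mirror that solve the same atoms.
Hence a type and its mirror have the same decision problems.

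\section{A Dichotomy for the 256 Boolean Petri Net Classes}

Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $\tau$ or its mirror satisfies one of these conditions:
\begin{enumerate}
\item $\tau\subseteq\{\nop,\set,\res,\swap\}$,
\item $\tau\subseteq I\setminus\{\nop,\swap\}$, $\tau\subseteq\{\swap,\inp,\out\}$ or $\tau\subseteq\{\nop,\used,\free\}$,
\item $\{\nop,\res\}\subseteq\tau\subseteq\{\nop,\res,\inp,\used,\free\}$,
\item $\{\nop,\swap\}\subseteq\tau\subseteq\{\nop,\swap,\inp,\out,\used,\free\}$.
\end{enumerate}
Then $\tau$-feasibility and the $\tau$-ESSP are decidable in polynomial time, and a net can be synthesized in polynomial time whenever one exists.

For the other 145 types, both problems are NP-complete.
They are so even for modest TSs, unless $\tau=\{\nop,\set,\res\}\cup\omega$ with $\emptyset\ne\omega\subseteq\{\used,\free\}$.
\end{theorem}

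We quote the 120 known cases with \nop\ and prove all others.

\begin{theorem}[\cite{TR18}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item Feasibility and the ESSP are NP-complete for the following 84 types:
\begin{enumerate}
\item $\{\nop,\inp,\out\}\cup\omega$ and $\{\nop,\inp,\res,\swap\}\cup\omega$ with $\omega\subseteq\{\used,\free\}$,
\item all supersets of $\{\nop,\inp,\set\}$,
\item $\{\nop,\set,\swap\}\cup\omega$ and $\{\nop,\set,\res,\swap\}\cup\omega$ with $\emptyset\ne\omega\subseteq\{\used,\free\}$,
\item $\{\nop,\inp,\free\}$ and $\{\nop,\inp,\used,\free\}$,
\item $\{\nop,\set,\res\}\cup\omega$ with $\emptyset\ne\omega\subseteq\{\used,\free\}$,
\end{enumerate}
and their mirrors.
Except in case (e), this holds for modest TSs.
\item Synthesis takes polynomial time for the following 36 types:
$\{\nop,\res\}\cup\omega$ with $\omega\subseteq\{\inp,\used,\free\}$ and their mirrors,
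$\{\nop,\swap\}\cup\omega$ with $\omega\subseteq\{\inp,\out,\used,\free\}$,
and $\{\nop\}\cup\omega$ with $\omega\subseteq\{\used,\free\}$.
\end{enumerate}
\end{theorem}

The ESSP is polynomial for these 36 types as well.
For the first 32, the algorithms of \cite{TR18} decide each atom separately.
For the last four, every support is constant.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The four conditions describe rows 5 to 8 of Table~\ref{tab:overview}.
Given the results cited in the table, it suffices to see that its rows cover all types.
The eight types with \nop\ that are missing from Theorem~\ref{thm:known} are those of row 4 and the four types with \nop\ in row 5.
Now let $\nop\notin\tau$.
If $\swap\notin\tau$, we are in row 7.
If $\tau$ contains \swap\ and one of \used\ and \free, we are in row 2.
Otherwise $\tau=\{\swap\}\cup\omega\cup\omega'$ with $\omega\subseteq\{\set,\res\}$ and $\omega'\subseteq\{\inp,\out\}$.
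This is row 8 if $\omega$ is empty, row 5 if only $\omega'$ is empty, and row 3 if neither is empty.
\end{proof}

All our reductions have the same form.
Throughout, $G=(V,F)$ is a simple graph with at least one edge and maximum degree at most four.
It is NP-complete to decide whether such a graph has a proper coloring with the colors $1,2,3$ \cite{GJS76}.

\begin{lemma}\label{lem:pattern}
Let $\tau_-\subseteq\tau_+$ be types.
Suppose that from $G$ one can compute in polynomial time a modest TS $A_G$, with a state $\key$ and an event $k$ not occurring at $\key$, such that:
\begin{enumerate}
\item if a $\tau_+$-region inhibits $k$ at $\key$, then $G$ is 3-colorable;
\item if $G$ is 3-colorable, then $A_G$ is $\tau_-$-feasible.
\end{enumerate}
Then feasibility and the ESSP are NP-complete on modest TSs for every $\tau$ with $\tau_-\subseteq\tau\subseteq\tau_+$ and for its mirror.
\end{lemma}

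\begin{proof}
If $G$ is 3-colorable, then $A_G$ is $\tau$-feasible, since a $\tau_-$-net is a $\tau$-net.
If $A_G$ is $\tau$-feasible, it has the $\tau$-ESSP.
If it has the $\tau$-ESSP, then a $\tau_+$-region inhibits $k$ at $\key$, so $G$ is 3-colorable.
\end{proof}

\section{NP-completeness of Feasibility for 57 Classes without \nop}\label{sec:swap}

This section establishes rows 2 and 3.

\begin{theorem}\label{thm:swap}
Feasibility and the ESSP are NP-complete for modest TSs if
\begin{enumerate}
\item $\swap\in\tau$, $\nop\notin\tau$ and $\tau\cap\{\used,\free\}\ne\emptyset$, or
\item $\tau=\{\swap\}\cup\omega\cup\omega'$ with $\emptyset\ne\omega\subseteq\{\set,\res\}$ and $\emptyset\ne\omega'\subseteq\{\inp,\out\}$.
\end{enumerate}
\end{theorem}

We apply Lemma~\ref{lem:pattern} to three pairs of types:
\[
\begin{array}{l|l|c}
\tau_- & \tau_+ & \text{types covered, mirrors included}\\ \hline
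\{\swap,\used\} & I\setminus\{\nop\} & 48\\
\{\swap,\set,\inp\} & \{\swap,\set,\inp\} & 2\\
\{\swap,\set,\out\} & \{\swap,\set,\res,\inp,\out\} & 7
\end{array}
\]
The first pair gives item 1 and is treated in Section~\ref{sec:used}.
The other two give item 2 and share the scheme of Sections~\ref{sec:scheme} and~\ref{sec:details}.

\subsection{The Classes with \used\ or \free}\label{sec:used}

Let $\tau_-=\{\swap,\used\}$ and $\tau_+=I\setminus\{\nop\}$.
In this construction, an \emph{edge} $\{s,s'\}$ with label $e$ stands for the two arcs $s\edge{e}s'$ and $s'\edge{e}s$.

The \emph{core states} of $A_G$ are $\key$ and, for every $v\in V$,
\[
x_{v,0},\,x_{v,1},\,x_{v,2},\,x_{v,3},\qquad a_{v,1},\,a_{v,2},\qquad \ell_{v,0},\,\ell_{v,1},\,\ell_{v,2},\qquad y_v .
\]
We also write $a_{v,0}$ for $\key$ and $a_{v,3}$ for $x_{v,3}$.
The \emph{core events} and \emph{core edges} are as follows.
\begin{itemize}
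\item The event $k$ labels $\{x_{v,0},y_v\}$ for every $v\in V$.
\item For $v\in V$ and $j\in\{0,1,2\}$, the event $e_{v,j}$ labels $\{a_{v,j},\ell_{v,j}\}$ and $\{x_{v,j},a_{v,j+1}\}$.
\item For $uv\in F$ and $c\in\{1,2,3\}$, the event $g_{uv,c}$ labels $\{x_{u,c},x_{v,c}\}$.
\end{itemize}
Finally, we add the initial state $h$.
For every core event $e$, we add a new state $h_e$ and an edge $\{h,h_e\}$ with label $e$.
For every core state $s$, we add a new event $d_s$ and an edge $\{h,s\}$ with label $d_s$.

Edges with the same label are disjoint, and no two edges have the same ends.
So $A_G$ is a modest TS.
Every event occurs at $h$, and $k$ does not occur at $\key$.

A set $Z$ of core states is a \emph{selection} if, for every core event $e$, either each core edge with label $e$ has exactly one end in $Z$, or none of them has an end in $Z$.
In the first case we call $e$ \emph{active} in $Z$.
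The idea is that $\key\in Z$ forces each vertex $v$ to select some $x_{v,c}$.
The index $0$ is an extra color that causes no conflicts, but it is available only if $k$ is active.

\begin{lemma}\label{lem:used-sound}
If a $\tau_+$-region inhibits $k$ at $\key$, then $G$ is 3-colorable.
\end{lemma}

\begin{proof}
Let $(sup,sig)$ be such a region, and let $Z$ be the set of core states whose support differs from $sup(h)$.
If $sig(e)=\swap$, then the two ends of every edge with label $e$ have different supports.
Otherwise $sig(e)$ takes only one value, because $\nop\notin\tau_+$.
Every end of an edge with label $e$ is the target of an $e$-arc, and $h$ is such an end.
So all these ends have support $sup(h)$.
Thus $Z$ is a selection, and its active events are the core events with signature \swap.

The interaction $sig(k)$ is defined on $sup(h)$ but not on $sup(\key)$.
Hence $\key\in Z$ and $k$ is not active.
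Fix $v\in V$.
Then $x_{v,0}\notin Z$ and $e_{v,0}$ is active, so $a_{v,1}\in Z$.
Therefore $e_{v,1}$ is active, and $x_{v,1}\in Z$ or $a_{v,2}\in Z$.
In the latter case $e_{v,2}$ is active, and $x_{v,2}\in Z$ or $x_{v,3}\in Z$.
Give $v$ a color $c\in\{1,2,3\}$ with $x_{v,c}\in Z$.
This coloring is proper, since no edge $\{x_{u,c},x_{v,c}\}$ has both ends in $Z$.
\end{proof}

\begin{lemma}\label{lem:used-complete}
If $G$ is 3-colorable, then $A_G$ is $\{\swap,\used\}$-feasible.
\end{lemma}

The proof is in Section~\ref{sec:concluding}.
With Lemmas~\ref{lem:pattern} and~\ref{lem:used-sound}, it gives Theorem~\ref{thm:swap}.1.

\subsection{The Reduction Scheme for the Remaining Nine Classes}\label{sec:scheme}

Let $\sigma\in\{\inp,\out\}$ and $\tau_-=\{\swap,\set,\sigma\}$, and let $\tau_+$ be as listed above.
Let $\beta$ be the value on which $\sigma$ is defined, so $\beta=1$ for \inp\ and $\beta=0$ for \out.

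For $\sigma=\inp$ there is an obstacle.
In a $\{\swap,\set,\inp\}$-net, every firing turns all zeros into ones.
So after firing $e$ and then any event, $e$ can fire again.
Every path of length two in a feasible TS therefore forces further arcs, and these force more.
For this reason we prescribe only a few paths for each gadget and let a net generate the rest.

There is a \emph{key gadget}, an \emph{auxiliary gadget}, a \emph{vertex gadget} for every $v\in V$, and a \emph{conflict gadget} for every $uv\in F$ and $c\in\{1,2,3\}$.
For the conflict gadgets we fix an order of $u$ and $v$.
The gadgets share the events $k,t,n,m$ and $X_{v,c}$ for $v\in V$ and $c\in\{1,2,3\}$.
In addition, gadget $i$ has two private events $p_i$ and $q_i$.
We call $p_i$ its \emph{entry event}.
Let $E$ be the set of all these events.

The \emph{words} of gadget $i$ consist of the prefix $p_iq_i$ followed by an entry of this table:
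\[
\begin{array}{l|l|l}
\text{gadget} & \sigma=\inp & \sigma=\out\\ \hline
\text{key} & k \quad\text{and}\quad t\,n & n\,t\,n\,k\\
\text{auxiliary} & t\,m\,n\,k & t\,m\,k\\
\text{vertex } v & t\,X_{v,1}\,n\,X_{v,2}\,n\,X_{v,3}\,k & t\,X_{v,1}\,n\,X_{v,2}\,n\,X_{v,3}\,n\,k\\ \hline
\text{conflict } uv,c & \multicolumn{2}{c}{t\,X_{u,c}\,X_{v,c}\,n \quad\text{and}\quad t\,X_{u,c}\,m\,n}
\end{array}
\]
The \emph{key word} is $p_iq_i\,t\,n$ for $\sigma=\inp$ and $p_iq_i\,n$ for $\sigma=\out$, where $i$ is the key gadget.
Section~\ref{sec:details} constructs a modest TS $A_G$ on $E$ with the following properties.
\begin{enumerate}
\item[(W1)] Every word of every gadget labels a path from the initial state.
\item[(W2)] The two words of a conflict gadget lead to the same state.
\item[(W3)] The event $k$ does not occur at the state $\key$ reached by the key word.
\end{enumerate}
These properties alone yield the first condition of Lemma~\ref{lem:pattern}.

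\begin{lemma}\label{lem:scheme-sound}
If a TS satisfies (W1)--(W3) and a $\tau_+$-region inhibits $k$ at $\key$, then $G$ is 3-colorable.
\end{lemma}

\begin{proof}
Let $(sup,sig)$ be such a region.
We may assume $sig(k)=\sigma$.
Indeed, for $\sigma=\inp$ there is no other partial interaction in $\tau_+$, and for $\sigma=\out$ the type $\tau_+$ is its own mirror.
So $sup(\key)=1-\beta$, and all states at which $k$ occurs have support $\beta$.
Since \swap\ extends \inp\ and \out, we may also assume that all events other than $k$ have a signature in $\{\swap,\set,\res\}$.

We first show $sig(t)=\set$ and $sig(n)=\swap$.
\begin{itemize}
\item For $\sigma=\inp$, the key gadget provides a path $s\edge{t}s'\edge{n}\key$ where $k$ occurs at $s$.
So $sup(s)=1$ and $sup(\key)=0$.
No interaction of $\tau_+$ maps $0$ to $0$.
Hence $sup(s')=1$, and both claims follow.
\item For $\sigma=\out$, it provides a path $s\edge{n}\key\edge{t}s'\edge{n}s''$ where $k$ occurs at $s''$.
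So $sup(\key)=1$ and $sup(s'')=0$.
Thus $sig(n)$ takes both values and is \swap.
Then $sup(s')=1$, so $sig(t)$ maps $1$ to $1$ and is \set.
\end{itemize}

Consider the auxiliary gadget.
The support is $1$ after $t$, and it is $\beta$ before $k$.
For both values of $\sigma$, this shows that $sig(m)$ maps $1$ to $0$.

In the gadget of a vertex $v$, the support is again $\beta$ before $k$.
For both values of $\sigma$, it is therefore $1$ after $X_{v,3}$.
Suppose that no $X_{v,c}$ has signature \set.
Then each of them maps $1$ to $0$, and the supports after $t,X_{v,1},n,X_{v,2},n,X_{v,3}$ are $1,0,1,0,1,0$, a contradiction.
So we can give $v$ a color $c$ with $sig(X_{v,c})=\set$.

Suppose that both ends of $uv\in F$ receive color $c$.
Then the supports along $t\,X_{u,c}\,X_{v,c}\,n$ are $1,1,1,0$, and those along $t\,X_{u,c}\,m\,n$ are $1,1,0,1$.
This contradicts (W2).
\end{proof}

\subsection{Details of the Gadget Nets}\label{sec:details}

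Let $E_i$ be the set of events in the words of gadget $i$.
It has at most eight elements.
Number the positions of a word from $0$.
By inspection, all occurrences of an event $e$ in the words of gadget $i$ are at positions of the same parity, which we denote by $\pi_i(e)\in\{0,1\}$.
In particular, $\pi_i(p_i)=0$ and $\pi_i(q_i)=1$.
A nonempty word $e_0e_1\dots e_{j-1}$ over $E_i$ is \emph{$i$-alternating} if $e_0=p_i$ and $\pi_i(e_l)\equiv l \pmod 2$ for all $l$.
Below, values of places are computed modulo $2$.

We first define three kinds of \emph{control places} over $E$.
Their purpose is to keep every firing sequence within one gadget and to make the state graph modest.
\begin{enumerate}
\item There is a \emph{phase place} $P_{e,b}$ for all $e\in E$ and $b\in\{0,1\}$, except when $\sigma=\out$ and $e$ is an entry event.
Its \emph{phase} in gadget $i$ is
\[
\varphi_i=\begin{cases}\beta+\pi_i(e)&\text{if } e\in E_i,\\ b&\text{otherwise.}\end{cases}
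\]
Its initial value is $1$.
It assigns $\sigma$ to $e$, \set\ to every $p_i\ne e$ with $\varphi_i=0$, and \swap\ to all other events.

\item For $\sigma=\inp$, there is a \emph{root place} $R_e$ for every event $e$ that is not an entry event.
Its initial value is $0$.
It assigns \inp\ to $e$, \set\ to every $q_i$ with $e\in E_i$ and $\pi_i(e)=0$, and \swap\ to all other events.

For $\sigma=\out$, there is a single root place $R$.
Its initial value is $0$.
It assigns \out\ to the entry events and \set\ to all other events.

\item There is a \emph{label place} $L_e$ for every $e\in E$.
Its initial value is $1$.
It assigns \swap\ to $e$ and \set\ to all other events.
\end{enumerate}

\begin{lemma}\label{lem:control}
Let $N$ be a net over $E$ that contains all control places, or a net over some $E_i$ that contains their restrictions to $E_i$.
\begin{enumerate}
\item Every nonempty firing sequence of $N$ is $i$-alternating for some $i$.
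\item A marking reached by an $i$-alternating firing sequence is not the initial marking, and it is not reached by an $i'$-alternating one with $i'\ne i$.
\item $A(N)$ has no loops and no two arcs with the same source and the same target.
\end{enumerate}
\end{lemma}

Next, every map $\gamma\colon V\to\{1,2,3\}$ defines a \emph{color place} $C_\gamma$ over $E$.
Its initial value is $1$, and its signature is
\[
\begin{array}{c|c|c|c|c}
p_i,\ t & n,\ m & k & q_i & X_{v,c}\\ \hline
\set & \swap & \sigma &
\begin{array}{c}\set\text{ if }\sigma=\inp\\ \swap\text{ if }\sigma=\out\end{array} &
\begin{array}{c}\set\text{ if }\gamma(v)=c\\ \swap\text{ otherwise}\end{array}
\end{array}
\]
The \emph{local color places} of gadget $i$ are the restrictions of the places $C_\gamma$ to $E_i$.
For the conflict gadget of $uv$ and $c$, we exclude the maps with $\gamma(u)=\gamma(v)=c$.
Thus a vertex gadget has three local color places, one for each color of the vertex.
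A conflict gadget also has three: color $c$ is given to $u$ only, to $v$ only, or to neither.
The other two gadgets have one each.

Let $N_i$ be the net over $E_i$ that consists of the local color places of gadget $i$ and the restrictions of all control places.
\emph{We define $A_G$ as the disjoint union of the state graphs $A(N_i)$ with their initial states identified.}
By Lemma~\ref{lem:control}.1, no event other than $p_i$ occurs at the initial state of $A(N_i)$, so $A_G$ is a TS.

There are $O(|E|)$ control places, and their restrictions are easy to compute.
Since $N_i$ is a set of places over at most eight events, using three interactions, it has at most $2\cdot 3^8$ places.
So the size of $A(N_i)$ is bounded by an absolute constant, and $A_G$ is computable in polynomial time.

\begin{lemma}\label{lem:words}
The TS $A_G$ is modest and satisfies (W1)--(W3).
\end{lemma}

Lemmas~\ref{lem:control} and~\ref{lem:words} are proved in Section~\ref{sec:tech}.
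Feasibility now follows without an analysis of single atoms.

\begin{lemma}\label{lem:scheme-complete}
If $G$ is 3-colorable, then $A_G$ is $\{\swap,\set,\sigma\}$-feasible.
\end{lemma}

\begin{proof}
Take a proper 3-coloring of $G$ and the six colorings obtained from it by permuting the colors.
Let $N$ consist of their color places and all control places.
This is a $\{\swap,\set,\sigma\}$-net.
Among the six colorings, every vertex takes all three colors, and the ends of every edge take exactly the six pairs of distinct colors.
Hence, for every gadget $i$, the restrictions of the places of $N$ to $E_i$ are exactly the places of $N_i$.

It follows that a word over $E_i$ is a firing sequence of $N$ if and only if it is one of $N_i$.
Moreover, two such sequences lead to the same marking of $N$ if and only if they lead to the same marking of $N_i$.
So the part of $A(N)$ traversed by words over $E_i$ is a copy of $A(N_i)$.
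By Lemma~\ref{lem:control}.1, these parts cover all states and arcs of $A(N)$.
By Lemma~\ref{lem:control}.2, any two of them share only the initial state.
Thus $A(N)$ is isomorphic to $A_G$.
\end{proof}

Lemmas~\ref{lem:pattern}, \ref{lem:scheme-sound}, \ref{lem:words} and~\ref{lem:scheme-complete} prove Theorem~\ref{thm:swap}.2.

\section{NP-completeness of Feasibility for four more Classes}\label{sec:inp}

\begin{theorem}\label{thm:inp}
Feasibility and the ESSP are NP-complete for modest TSs if $\tau$ is $\{\nop,\inp\}$, $\{\nop,\inp,\used\}$, $\{\nop,\out\}$ or $\{\nop,\out,\free\}$.
\end{theorem}

We use Lemma~\ref{lem:pattern} with $\tau_-=\{\nop,\inp\}$ and $\tau_+=\{\nop,\inp,\used\}$.
The TS consists of cubes that are pasted together, in the manner of Greechie's pastings of Boolean algebras \cite{G71}.

The events are $k$, $z_v$ and $X_{v,c}$, for $v\in V$ and $c\in\{1,2,3\}$.
The \emph{block} of $v$ is $B_v=\{z_v,X_{v,1},X_{v,2},X_{v,3}\}$.
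Let $\Gamma$ be the graph on the events in which exactly the following pairs are adjacent:
\begin{itemize}
\item any two events of the same block,
\item $X_{u,c}$ and $X_{v,c}$, for $uv\in F$ and $c\in\{1,2,3\}$,
\item $k$ and $z_v$, for $v\in V$.
\end{itemize}
The degree bound on $G$ implies that $\Gamma$ has $O(|V|)$ cliques.
The blocks are pairwise disjoint maximal cliques.

The states of $A_G$ are the cliques of $\Gamma$, except that all blocks are merged into the single state $\key$.
The empty clique is the initial state.
There is an arc $K\edge{e}K\cup\{e\}$ whenever $e\notin K$ and $K\cup\{e\}$ is a clique.
No event occurs at $\key$.
Two arcs with the same source and target would have to complete one clique to two different blocks, which is impossible.
Hence $A_G$ is modest.

\begin{lemma}\label{lem:inp-sound}
If a $\tau_+$-region inhibits $k$ at $\key$, then $G$ is 3-colorable.
\end{lemma}

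\begin{proof}
Such a region has $sig(k)\in\{\inp,\used\}$ and $sup(\key)=0$.
As $k$ occurs at $\{z_v\}$, we have $sup(\{z_v\})=1$ for all $v$.
The word $X_{v,1}X_{v,2}X_{v,3}$ leads from $\{z_v\}$ to $\key$, so some $X_{v,c}$ has signature \inp.
Give $v$ such a color $c$.
For $uv\in F$, the word $X_{u,c}X_{v,c}$ labels a path from the initial state.
Since \inp\ cannot be applied twice in a row, $u$ and $v$ do not both receive color $c$.
\end{proof}

\begin{lemma}\label{lem:inp-complete}
If $G$ is 3-colorable, then $A_G$ is $\{\nop,\inp\}$-feasible.
\end{lemma}

This is proved in Section~\ref{sec:concluding} and completes the proof of Theorem~\ref{thm:inp}.

\section{Polynomial Time Net Synthesis for the Remaining Types}

The following theorem covers row 5.

\begin{theorem}\label{thm:total}
For every $\tau\subseteq\{\nop,\set,\res,\swap\}$, the $\tau$-ESSP is decidable in polynomial time.
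Moreover, a polynomial time algorithm synthesizes a $\tau$-net for a given TS or reports that none exists.
\end{theorem}

\subsection{Net Synthesis from Terminal Pairs}

Let $\tau\subseteq\{\nop,\set,\res,\swap\}$.
Total interactions inhibit nothing.
So, as observed in \cite{TR18}, a TS $A=(S,E,\delta,s_0)$ has the $\tau$-ESSP if and only if $\delta$ is total.
We assume from now on that $\delta$ is total, and it remains to decide the SSP under this assumption.

The total interactions are the affine maps $x\mapsto\alpha x+b$ over $\mathbb F_2$.
The \emph{slope} $\alpha$ is $1$ for \nop\ and \swap, and $0$ for \set\ and \res.
Once the slopes of all events are known, finding a region is a linear problem.
We show that the slopes are known for sufficiently many atoms.

The vertices of the \emph{pair graph} of $A$ are the two-element subsets of $S$.
It has an arc from $\{s,s'\}$ to $\{\delta(s,e),\delta(s',e)\}$ for every event $e$ with $\delta(s,e)\ne\delta(s',e)$.
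A pair is \emph{terminal} if no arc leaves its strongly connected component.
Every pair has a path to a terminal pair.

\begin{lemma}\label{lem:pairs}
Let $(sup,sig)$ be a $\tau$-region of $A$.
\begin{enumerate}
\item If it separates a pair, then it separates every pair that has a path to this pair.
\item If it separates a terminal pair $\{s,s'\}$, then for every event $e$ the slope of $sig(e)$ is
\[
\alpha_e=\begin{cases}1&\text{if }\delta(s,e)\ne\delta(s',e),\\ 0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $sup(s)=sup(s')$, then $sup(\delta(s,e))=sup(\delta(s',e))$ for every $e$.
This gives the first claim by induction on the length of the path.

Now let the region separate the terminal pair $\{s,s'\}$.
If $\delta(s,e)=\delta(s',e)$, then $sig(e)$ maps $0$ and $1$ to the same value, so its slope is $0$.
Otherwise $\{\delta(s,e),\delta(s',e)\}$ is a successor of $\{s,s'\}$ in the pair graph.
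As $\{s,s'\}$ is terminal, this successor has a path back to $\{s,s'\}$.
By the first claim it is separated too.
Thus $sig(e)$ is not constant, and its slope is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Reject $A$ if $\delta$ is not total.
Otherwise compute the pair graph and its terminal pairs.
For each terminal pair $\{s,s'\}$, compute the numbers $\alpha_e$ of Lemma~\ref{lem:pairs} and consider the equations
\[
x_s+x_{s'}=1,\qquad x_{\delta(z,e)}=\alpha_e\,x_z+b_e\quad(z\in S,\ e\in E)
\]
in the unknowns $x_z,b_e\in\mathbb F_2$.
For every $e$, add the requirement that the map $x\mapsto\alpha_ex+b_e$ belongs to $\tau$.
This requirement is void, fixes $b_e$, or cannot be met, so the system remains linear.

Every solution is a $\tau$-region that separates $s$ and $s'$.
By Lemma~\ref{lem:pairs}.2, every such region is a solution.
We solve the at most $|S|^2$ systems by Gaussian elimination.
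If one of them has no solution, then $A$ lacks the SSP and we reject it.
Otherwise we keep one solution of each system.
By Lemma~\ref{lem:pairs}.1, these regions separate all pairs of states, and Lemma~\ref{lem:regions} turns them into the required net.
\end{proof}

\subsection{The other Types without \nop}

Tractability of synthesis for row 7 is due to Tredup and Erofeev \cite{TE20a}, and the SSP for row 8 is treated in \cite{TE20b}.
We include a short proof for both rows because Theorem~\ref{thm:main} also concerns the ESSP.

\begin{lemma}\label{lem:easy}
If $\tau\subseteq\{\swap,\inp,\out\}$ or $\tau\subseteq I\setminus\{\nop,\swap\}$, then for every atom one can find a solving $\tau$-region, or show that there is none, in polynomial time.
\end{lemma}

\begin{proof}
In the first case the support changes along every arc.
So there are at most two supports, and for each of them the possible signatures can be listed event by event.

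In the second case every interaction of $\tau$ takes one value only.
Let $\tau_b$ be the set of those with value $b$.
Use boolean variables $x_s$ for $sup(s)$ and $y_e$ for the value of $sig(e)$.
Each arc $s\edge{e}s'$ gives the condition $x_{s'}=y_e$.
It remains to express that, if $y_e=b$, some member of $\tau_b$ is defined on the supports of all states at which $e$ occurs.
Let $s$ and $s'$ range over these states.
The condition is
\begin{itemize}
\item void, if $\tau_b$ contains a total interaction;
\item $y_e\ne b$, if $\tau_b$ is empty;
\item $y_e=b\Rightarrow x_s=a$, if $\tau_b$ consists of one partial interaction, defined on $a$;
\item $y_e=b\Rightarrow x_s=x_{s'}$, if $\tau_b$ consists of two partial interactions.
\end{itemize}
If $\res\in\tau$, only $b=1$ contributes, and we obtain a Horn formula.
The case $\set\in\tau$ is its mirror.
If $\tau$ contains neither, then all its interactions are partial.
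So $x_s=x_{s'}$ can be required unconditionally, and we obtain a 2-CNF formula.

A region can separate two states in two ways, and it can inhibit an event by one of at most four interactions.
Each of these alternatives fixes some variables, and the resulting satisfiability problem is solvable in polynomial time.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} determines the complexity of feasibility and of the ESSP for every boolean type of nets.
Among the eight classes left open in \cite{TR18}, four are hard and four are tractable.
Among the 64 classes with \swap\ and without \nop, 57 are hard and seven are tractable.

By \cite{TE20b}, the SSP is NP-complete for the types in rows 1 to 5 of Table~\ref{tab:overview} and polynomial for all others.
Every type in rows 1 to 4 contains a partial interaction, and no type in row 5 does.
This gives a short form of the dichotomy.

\begin{corollary}
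Assume $\mathrm{P}\ne\mathrm{NP}$.
Then $\tau$-feasibility is NP-complete if and only if the $\tau$-SSP is NP-complete and $\tau$ contains a partial interaction.
Otherwise it is decidable in polynomial time.
\end{corollary}

Our reductions produce states of unbounded degree.
For row 4 this cannot be avoided unless $\mathrm{P}=\mathrm{NP}$, by \cite{T19b}.
We do not know which types of rows 2 and 3 remain hard on TSs of bounded degree.

\section{Technical Proofs from Section~\ref{sec:details}}\label{sec:tech}

Both proofs use the following property of a phase place $P_{e,b}$ with phases $\varphi_i$.
\begin{enumerate}
\item[$(*)$] The place blocks no step of an $i$-alternating word, and after such a word of length $j$ its value is $\varphi_i+j$.
\end{enumerate}
We prove $(*)$ by induction on $j$.
The initial value is $1$.
If $\varphi_i=0$, then $p_i$ acts as \set\ and gives the value $1$.
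If $\varphi_i=1$, then $p_i$ acts as \swap\ or \inp\ and gives the value $0$.
Here we use that $e=p_i$ is possible only for $\sigma=\inp$, and then $\varphi_i=1$.

Now let the value be $\varphi_i+j$, and let the next event be $e'\in E_i$ with $\pi_i(e')\equiv j$.
We have to show that $e'$ is not blocked and changes the value.
This is clear if its signature is \swap.
If its signature is $\sigma$, then $e'=e$, and the current value is $\beta+\pi_i(e)+j=\beta$, as required.
If its signature is \set, then $e'=p_i$ and $\varphi_i=0$.
In this case $j$ is even, so the value changes from $0$ to $1$.
This proves $(*)$.

\begin{proof}[Proof of Lemma~\ref{lem:control}]
If $N$ is a net over some $E_i$, the names of the control places refer to their restrictions.

(1) Initially, every event $e$ that is not an entry event is blocked, by $R_e$ if $\sigma=\inp$ and by $P_{e,0}$ if $\sigma=\out$.
So every nonempty firing sequence starts with some $p_i$.

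Let $w$ be an $i$-alternating firing sequence of length $j$, and let $e$ be an event such that $we$ is not $i$-alternating.
We show that $e$ is blocked after $w$.
If $\sigma=\out$ and $e$ is an entry event, it is blocked by $R$, whose value is $1$ after every firing.
Otherwise the places $P_{e,0}$ and $P_{e,1}$ exist, and we apply $(*)$.
If $e\in E_i$, then $\pi_i(e)\not\equiv j$, and both places have the value $\beta+1$.
If $e\notin E_i$, their values are $j$ and $1+j$, and one of these is $\beta+1$.
In either case $e$ is blocked.

(2) Let $i'\ne i$ be any other gadget, and consider $P_{q_{i'},0}$ and $P_{q_{i'},1}$.
They have the same initial value and the same phase in gadget $i'$, but different phases in gadget $i$.
By $(*)$, their values are equal initially and after every $i'$-alternating sequence, and different after every $i$-alternating sequence.

(3) By (1), no event fires twice in a row, so there are no loops.
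For the same reason, $L_e$ has the value $0$ exactly if the last event fired was $e$.
Hence all arcs entering a marking have the same label.
By determinism, no two arcs have the same source and the same target.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:words}]
For (W1) and (W2), we check that no place of $N_i$ blocks a word of gadget $i$, and that each place has the same value after the two words of a conflict gadget.
All words of gadget $i$ are $i$-alternating and contain $p_i$ and $q_i$ only in their prefix.
The two words of a conflict gadget have the same length and the same last event.

\emph{Phase places.}
Both claims follow from $(*)$.

\emph{Root places.}
For $\sigma=\out$, the place $R$ permits $p_i$ initially and then keeps the value $1$.
For $\sigma=\inp$, consider $R_e$.
If $e\in E_i$ and $\pi_i(e)=0$, then $q_i$ acts as \set, and the value after $j\ge2$ steps is $j+1$.
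Here $e$ occurs only at even positions $j\ge 2$, where the value is $1$.
Otherwise the value after $j$ steps is $j$, and $e$ occurs at most at odd positions, where the value is again $1$.
In both cases nothing is blocked, and the value depends only on the length.

\emph{Label places.}
They block nothing, and their values depend only on the last event.

\emph{Local color places.}
They can block only $k$, and they permit $k$ exactly at the value $\beta$.
The value after $p_iq_i$ is $\beta$, and the value after $t$ is always $1$.
\begin{itemize}
\item Key gadget, $\sigma=\inp$.
The event $k$ is permitted after $p_iq_i$.
The value after the key word $p_iq_i\,t\,n$ is $0$, so $k$ is blocked there.
\item Key gadget, $\sigma=\out$.
The values after $n,t,n$ are $1,1,0$.
So $k$ is blocked after the key word $p_iq_i\,n$ and permitted after $p_iq_i\,n\,t\,n$.
\item Auxiliary gadget.
The value after $t\,m$ is $0$, and after $t\,m\,n$ it is $1$.
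In both cases the value before $k$ is $\beta$.
\item Vertex gadget.
One of the events $X_{v,c}$ acts as \set, and the value after it is $1$.
Each later factor $n\,X_{v,c'}$ leads from $1$ over $0$ back to $1$.
So the value after $X_{v,3}$ is $1$, and the value before $k$ is $\beta$.
\item Conflict gadget.
If $X_{u,c}$ acts as \swap, the value after it is $0$, and both $X_{v,c}$ and $m$ turn it into $1$.
If $X_{u,c}$ acts as \set, then $X_{v,c}$ acts as \swap, just like $m$.
In both cases the two words give the same value.
\end{itemize}
This proves (W1) and (W2), and the first two items also prove (W3).

By (W1), every event occurs in $A_G$.
By Lemma~\ref{lem:control}.3, the graphs $A(N_i)$ have neither loops nor two arcs with the same source and target, and identifying their initial states creates none.
So $A_G$ is modest.
\end{proof}

\section{The ESSP and the SSP for the Explicit Reductions}\label{sec:concluding}

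It remains to solve all atoms of the TSs from Sections~\ref{sec:used} and~\ref{sec:inp} when $G$ is 3-colorable.
Feasibility then follows from Lemma~\ref{lem:regions}.

\subsection{The Type $\{\swap,\used\}$}

\begin{proof}[Proof of Lemma~\ref{lem:used-complete}]
Every selection $Z$ defines a $\{\swap,\used\}$-region $R_Z$.
Its support is $0$ exactly on $Z$ and on the states $h_e$ with $e$ active.
Its signature is \swap\ on the active events and on the events $d_s$ with $s\in Z$, and \used\ on all others.
At every state of support $0$, this region inhibits all inactive core events and all $d_s$ with $s\notin Z$.

We use three kinds of selections.
For $v\in V$, $0\le j\le2$ and $j\le c\le3$, let
\[
W(v,j,c)=\{a_{v,l}\mid j<l\le c\}\cup\{x_{v,c}\}.
\]
Together with $\ell_{v,j}$, or with $\key$ if $j=0$, this set contains exactly one end of both core edges of $e_{v,l}$ for $j\le l\le\min(c,2)$.
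It contains no end of a core edge of any other $e_{v,l}$.
Hence the following sets are selections.
\begin{itemize}
\item $Y=\{y_v\mid v\in V\}$.
Its only active event is $k$.
\item $Z(v,j,c)=\{\ell_{v,j}\}\cup W(v,j,c)$, extended by $\{y_w\mid w\ne v\}$ if $c=0$.
Its active events are the $e_{v,l}$ with $j\le l\le\min(c,2)$, together with $k$ if $c=0$ and with the events $g_{uv,c}$, $uv\in F$, if $c\ne0$.
\item $T(\gamma)=\{\key\}\cup\bigcup_{v}W(v,0,\gamma(v))$, extended by $\{y_v\mid\gamma(v)\ne0\}$ if $\gamma$ takes the value $0$.
Here $\gamma\colon V\to\{0,1,2,3\}$ is any map that never gives the same nonzero value to both ends of an edge of $G$.
The active events are those of the selections $Z(v,0,\gamma(v))$, $v\in V$.
\end{itemize}

Let $\gamma^*\colon V\to\{1,2,3\}$ be a proper coloring.
Let $\gamma_0$ be constantly $0$, and let $\gamma_v$ be $1$ at $v$ and $0$ elsewhere.
The following table assigns a family $\mathcal Z(s)$ of selections to every core state $s$.
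\[
\begin{array}{l|l|l}
s & \mathcal Z(s) & \text{events active in all members}\\ \hline
\key & T(\gamma_0),\ T(\gamma^*) & e_{v,0}\ (v\in V)\\
y_v & Y,\ Z(w,0,0)\ (w\ne v) & k\\
\ell_{v,j} & Z(v,j,j),\ Z(v,j,j+1) & e_{v,j}\\
x_{v,0} & Z(v,0,0),\ T(\gamma_0) & e_{v,0},\ k\\
x_{v,c}\ (c=1,2) & Z(v,c,c),\ Z(v,c-1,c) & e_{v,c},\ g_{uv,c}\ (uv\in F)\\
x_{v,3} & Z(v,2,3),\ Z(v,1,3) & e_{v,2},\ g_{uv,3}\ (uv\in F)\\
a_{v,1} & Z(v,0,2),\ T(\gamma_v) & e_{v,0},\ e_{v,1}\\
a_{v,2} & Z(v,0,2),\ Z(v,1,3) & e_{v,1},\ e_{v,2}
\end{array}
\]
In every row, the members of $\mathcal Z(s)$ intersect exactly in $\{s\}$, and the last column lists exactly the core events that occur at $s$.
Hence the regions $R_Z$ with $Z\in\mathcal Z(s)$ inhibit at $s$ all core events that do not occur there, and all $d_{s'}$ with $s'\ne s$.
This solves the ESSP atoms at core states.

There is no ESSP atom at $h$, so consider a state $h_e$.
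The event $e$ has a core edge $\{s,s'\}$ such that no other core event occurs at both ends.
For $k$ and $e_{v,j}$, take an edge at $y_v$ and at $\ell_{v,j}$, respectively.
For $g_{uv,c}$, take its only core edge.
In every member $Z$ of $\mathcal Z(s)\cup\mathcal Z(s')$ the event $e$ is active, so $R_Z$ has support $0$ at $h_e$.
Every other core event is inactive in some member, and every core state is missing from some member.
Thus all events other than $e$ are inhibited at $h_e$, and the ESSP holds.

Finally, distinct states have distinct sets of occurring events.
Indeed, all events occur at $h$, only $e$ occurs at $h_e$, and $d_s$ is the only non-core event at a core state $s$.
If an event occurs at one state but not at another, then a region inhibiting it at the latter separates the two.
So the ESSP implies the SSP.
\end{proof}

\subsection{The Type $\{\nop,\inp\}$}

\begin{proof}[Proof of Lemma~\ref{lem:inp-complete}]
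Call an independent set $C$ of $\Gamma$ \emph{good} if it meets all blocks or none.
A good set defines a region $R_C$.
Its signature is \inp\ on $C$ and \nop\ elsewhere, and $sup(K)=1$ exactly if $K\cap C=\emptyset$.
The support is well defined at $\key$ because $C$ is good.
For an arc $K\edge{e}K\cup\{e\}$ with $e\in C$, independence gives $K\cap C=\emptyset$, so the support drops from $1$ to $0$.
Along all other arcs it does not change.

The following sets are good:
\begin{itemize}
\item $\{k\}$;
\item $C(D)=D\cup\{z_v\mid B_v\cap D=\emptyset\}$, for every independent set $D$ of $X$-events;
\item $\{k\}\cup\{X_{v,\gamma(v)}\mid v\in V\}$, for every proper 3-coloring $\gamma$ of $G$.
\end{itemize}

\emph{ESSP.}
Suppose that $e$ does not occur at the state represented by the clique $K$.
Then some $e'\in K$ is equal to $e$ or not adjacent to $e$.
It suffices to find a good set $C\supseteq\{e,e'\}$, since then $R_C$ inhibits $e$ at $K$.
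If $k\notin\{e,e'\}$, take $C(D)$, where $D$ is the set of $X$-events in $\{e,e'\}$.
If $e=e'=k$, take $\{k\}$.
Otherwise $\{e,e'\}=\{k,X_{v,c}\}$ for some $v$ and $c$.
By permuting colors we find a proper coloring with $\gamma(v)=c$, and we take its good set.

\emph{SSP.}
Let $K\ne K'$ be cliques that are not both blocks.
We need a good set that meets exactly one of them.
If exactly one of them contains $k$, take $\{k\}$.
If exactly one of them contains a $z$-event, take $C(\emptyset)$.
Otherwise, as a clique contains at most one $z$-event, one of three cases applies.
\begin{itemize}
\item Neither contains a $z$-event.
Then some $X$-event $X$ lies in exactly one of them, and $C(\{X\})$ meets only that one.
\item Both contain the same $z_v$.
Again some $X$-event $X$ lies in exactly one of them.
It is adjacent to $z_v$, so it belongs to $B_v$.
Thus $z_v\notin C(\{X\})$, and $C(\{X\})$ meets only the clique containing $X$.
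\item We have $z_v\in K$ and $z_w\in K'$ with $v\ne w$.
By symmetry, assume that $K$ is not a block.
Then some $X$-event $X\in B_v$ is missing from $K$.
The set $C(\{X\})$ contains $z_w$ and is disjoint from $K$.\qedhere
\end{itemize}
\end{proof}

\end{document}
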